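# Block equivalences with twisted diagonal vertices and arbitrary sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boltje and Perepelitsky proved that a $p$-permutation equivalence between blocks preserves defect groups, fusion systems and Külshammer–Puig classes. We remove the $p$-permutation hypothesis: the same conclusions hold for virtual bimodules with twisted diagonal vertices and arbitrary sources. We work in characteristic $p$, and we need only one of the two defining equations, and only at centric subgroups.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p$, and let $A$ and $B$ be block algebras of $kG$ and $kH$. Groups are finite and modules are finite-dimensional. Bimodules are $k[G\times H]$-modules via $(g,h)m=gmh^{-1}$. A subgroup of $G\times H$ is *twisted diagonal* if it meets both factors trivially.

Let $\mathcal M(A,B)$ be the free abelian group on the indecomposable $(A,B)$-bimodules with twisted diagonal vertices. No condition is placed on their sources. These groups are closed under $k$-duality $x\mapsto x^\circ$, and under tensor products by Bouc's Mackey formula [BP, Theorem 6.2]. The *constituents* of $x$ are the indecomposables with nonzero coefficient in $x$.

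### Previous results

Defect groups, fusion systems and Külshammer–Puig classes were known to be preserved by $\gamma\in\mathcal M(A,B)$ in two cases.

1. All constituents of $\gamma$ have trivial source, and $\gamma\gamma^\circ=[A]$ (Boltje–Perepelitsky [BP, Theorems 1.1, 1.4, 1.5]).
2. $\gamma$ is a single bimodule inducing a stable equivalence of Morita type (Puig [Pu, 7.4, 7.6], with new proofs by Huang [H1, H2]). The source is then an endopermutation module.

Puig [Pu] also obtains defect groups and fusion systems for his basic Rickard equivalences, whose definition imposes a permutation condition on the endomorphisms of the source. Case 2 does not reduce to case 1: Huang [H3] found blocks that are Morita equivalent with endotrivial source but not $p$-permutation equivalent. To my knowledge, no such result was known for virtual bimodules or complexes with unrestricted sources.

### The new result

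Call $\gamma\in\mathcal M(A,B)$

- *global* if $\gamma\gamma^\circ=[A]$;
- *stable* if $A$ has positive defect and all constituents of $\gamma\gamma^\circ-[A]$ are projective;
- *centric* if no constituent of $\gamma\gamma^\circ-[A]$ has a vertex whose first projection contains the subgroup of a self-centralizing $A$-Brauer pair.

Global elements and stable elements are centric.

For a $p$-group $P$ and an indecomposable $kP$-module $V$, put
$$F_V(M)=\operatorname{Hom}_{kP}(V,M)/\{\text{maps that are not split injective}\}.$$
This is a $k$-linear functor, and its dimension $m_V(M)$ is the multiplicity of $V$ as a summand of $M$. Let $\mathcal V(P)$ be the set of isomorphism classes of indecomposable $kP$-modules of dimension prime to $p$.

Let $(X,e\otimes f^*)$ be a Brauer pair of $G\times H$ with $X$ twisted diagonal, where $f^*$ is the image of $f$ under the antipode. We call it a *$\gamma$-Brauer pair* if, for some $V\in\mathcal V(X)$, the virtual $kC_{G\times H}(X)$-module $eF_V(\gamma)f$ has nonzero Brauer character. On $p$-permutation modules $F_k$ is the Brauer construction, and $F_V=0$ for the other $V\in\mathcal V(X)$. So for $p$-permutation equivalences this is the notion of [BP], by [BP, Proposition 10.8].

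**Theorem.** *Let $\gamma\in\mathcal M(A,B)$ be centric, and let $(D,e_D)$ be a maximal $A$-Brauer pair.*

**(a)** *There are a maximal $B$-Brauer pair $(D',f_{D'})$ and an isomorphism $\phi:D\to D'$, unique up to $H$-conjugation, such that*
$$\omega=\bigl(\{(u,\phi(u)):u\in D\},\ e_D\otimes f_{D'}^*\bigr)$$
*is a $\gamma$-Brauer pair. The map $\phi$ is an isomorphism between the fusion systems of $A$ and $B$.*

**(b)** *For every centric subgroup $Q\le D$, the map $\phi$ identifies the Külshammer–Puig class of $A$ at $Q$ with that of $B$ at $\phi(Q)$.*

**(c)** *If $\gamma$ is global, the $\gamma$-Brauer pairs are exactly the conjugates of the Brauer pairs contained in $\omega$. For each of them, say $(X,e\otimes f^*)$, the Cartan matrices of $e$ and $f$ are congruent over $\mathbb Z$. If $\gamma$ is stable, the same statements hold for pairs with $X\ne1$.*

Theorems 1.1 and 1.5 of [BP] are the special case where $\gamma$ is global and all sources are trivial. Taking Euler characteristics, the theorem applies to every Rickard complex whose terms have twisted diagonal vertices. In positive defect it also applies to such complexes that are invertible only up to bounded complexes of projective bimodules. By reduction, it applies to lattices over a complete discrete valuation ring with residue field $k$.

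Section 7 gives infinite families of examples with non-endopermutation sources. It also shows that neither the vertex condition nor the integrality of the coefficients can be dropped.

Like [BP], we combine a local product formula with positivity. However, our modules need not lift to characteristic zero, and the Brauer construction is not multiplicative on them. We use Cartan lattices and the functors $F_V$ instead. Part (b) also needs generic Jordan types.

## 2. Preliminaries

### Green rings of $p$-groups

A $kP$-module is *properly induced* if it is a direct sum of modules induced from proper subgroups. By Green's indecomposability theorem, this means that no summand has vertex $P$. Let $\mathcal R(P)$ be the Green ring modulo the ideal of properly induced modules. It has a basis consisting of the indecomposables with vertex $P$.

We use two results of Benson and Carlson [BC, §2].

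- The indecomposables of dimension divisible by $p$ span an ideal of the Green ring. Let $\mathcal S(P)$ be the quotient ring, with basis $\mathcal V(P)$.
- For $V,W\in\mathcal V(P)$, the multiplicity of $k$ in $V\otimes W^*$ is $\delta_{V,W}$.

There are ring homomorphisms $\mathcal R(P)\to\mathcal S(P)\to\mathbb F_p$, the second given by dimension. In particular, $[V][W^*]\neq0$ in $\mathcal S(P)$ for $V,W\in\mathcal V(P)$.

### Pairs

For an abstract $p$-group $P$, a *$P$-pair* of $G$ is a pair $a=(\alpha,e)$, where $\alpha:P\to G$ is an injective homomorphism and $e$ is a block of $kC_a$, with $C_a=C_G(\alpha P)$. We call $a$ an $A$-pair, self-centralizing, or maximal if the Brauer pair $(\alpha P,e)$ is so. Write $a\approx a'$ for conjugacy, and put $z=|Z(P)|$.

For injective $\psi:Q\to P$, let $a\psi=(\alpha\psi,e')$, where $(\alpha\psi Q,e')\le(\alpha P,e)$. For an inclusion we write $a|_Q$. Put
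$$\operatorname{Aut}(a)=\{\sigma\in\operatorname{Aut}(P):a\sigma\approx a\},\qquad \operatorname{Out}(a)=\operatorname{Aut}(a)/\operatorname{Inn}(P).$$
A maximal pair $a$ defines the saturated fusion system of its block on $P$. Its morphisms $Q\to P$ are the $\psi$ with $a\psi\approx a|_Q$. A subgroup $Q$ is centric exactly when $a|_Q$ is self-centralizing.

Let $L_a$ be the lattice of Brauer characters of virtual projective $kC_ae$-modules, with the usual scalar product. It is positive definite, with the Cartan matrix as Gram matrix. Its dual $L_a^\#$ is the lattice of virtual Brauer characters of $e$.

The following facts are standard; see [AKO, Part IV], [BP, §4] and [N, Theorem 9.10].

**(F1)** The image $\bar e$ of $e$ is a block of $C_a/Z(\alpha P)$. It has the same simple modules, and its projective lattice is $z^{-1}L_a$. It has defect zero exactly when $a$ is self-centralizing. In that case there is one simple module $S_a$, and $(\dim S_a)_p=|C_a|_p/z$. Moreover $L_a=\mathbb Z\Phi_a$, where $\Phi_a$ is $z$ times the Brauer character of $S_a$, and $\langle\Phi_a,\Phi_a\rangle=z$.

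**(F2)** A pair $a$ is maximal exactly when it is self-centralizing and $p\nmid|\operatorname{Out}(a)|$.

**(F3)** Let $a$ be self-centralizing and $I=N_G(\alpha P,e)$. Then $kIe$ is a block with defect groups of order $q=z|\operatorname{Aut}(a)|_p$. The Brauer pairs $(N,e')\trianglerighteq(\alpha P,e)$ with $|N|=q$ are maximal Brauer pairs of $kIe$, so they are $I$-conjugate. If $(\alpha P,e)=(Q,e_Q)\le(D,e_D)$ with $Q$ fully normalized, one of them is $(N_D(Q),e_{N_D(Q)})$.

### Two lemmas on lattices

The first lemma uses the Eichler–Kneser argument on orthogonal decompositions.

**Lemma 1.** *Let $T_j:L_j\to L$ be finitely many maps of positive definite integral lattices, with $T_j^*L\subseteq L_j$ and $\sum_jT_jT_j^*=1$. Then the $\varepsilon_j=T_jT_j^*$ are mutually orthogonal idempotents, and $\varepsilon_jT_j=T_j$.*

*Proof.* Call a nonzero lattice vector unsplittable if it is not a sum of two nonzero orthogonal lattice vectors. Such vectors span the lattice, by induction on the norm. A self-adjoint idempotent endomorphism fixes or kills each of them. Hence any two self-adjoint idempotent endomorphisms commute.

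Let $T=(T_j):\bigoplus L_j\to L$, and let $\pi_j$ be the projections. Since $TT^*=1$, the map $T^*T$ is a self-adjoint idempotent, so it commutes with each $\pi_j$. Thus
$$\varepsilon_iT\pi_j=T\pi_iT^*T\pi_j=T\pi_i\pi_j.$$
Both claims follow. ∎

**Lemma 2.** *If $L_a$ has a self-adjoint idempotent endomorphism $\varepsilon\ne0$ with $\varepsilon L_a^\#\subseteq z^{-1}L_a$, then $a$ is self-centralizing.*

*Proof.* Embed $z^{-1}L_a$ in $\mathbb Z\operatorname{Irr}(\bar e)$ by extending by zero. This multiplies the scalar product by a constant. Restriction to $p$-regular elements is the orthogonal projection onto $\mathbb QL_a$, and it maps $\mathbb Z\operatorname{Irr}(\bar e)$ into $L_a^\#$. Following it by $\varepsilon$ gives a nonzero orthogonal projection that preserves $\mathbb Z\operatorname{Irr}(\bar e)$.

Irreducible characters are unsplittable, so this projection fixes one of them. That character vanishes on $p$-singular elements. Hence $\bar e$ has defect zero. ∎

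## 3. Local operators

**Lemma 3.** *Let $U$ be a $k[P\times H]$-module whose summands have vertices meeting $H$ trivially. For $\beta\in\operatorname{Hom}(P,H)$, let $U_\beta$ be its restriction along $u\mapsto(u,\beta(u))$. Let $V$ have vertex $P$. Then $F_V(U_\beta)$ is a projective $kC_H(\beta P)$-module, and the map from $U$ to its coinvariants $U_H$ induces an isomorphism*
$$\bigoplus_{\beta\in\operatorname{Hom}(P,H)/H}F_V(U_\beta)_{C_H(\beta P)}\ \cong\ F_V(U_H).$$

*Proof.* The map is natural in $U$, so both claims pass to direct summands. We may therefore assume that $U$ is induced from a module $W$ for the graph of some $\beta_0:Q\to H$, with $Q\le P$. If $Q<P$, then $U_H$ and all $U_\beta$ are properly induced, and everything vanishes.

If $Q=P$, then $U=\bigoplus_{h\in H}h\otimes W$. In $U_\beta$, the element $u$ permutes these summands by $h\mapsto\beta(u)h\beta_0(u)^{-1}$. Nontrivial orbits contribute properly induced modules. There is no fixed $h$ unless $\beta$ is conjugate to $\beta_0$. For $\beta=\beta_0$ the fixed set is $C_H(\beta P)$, so
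$$F_V(U_\beta)=kC_H(\beta P)\otimes F_V(W).$$
This module is free, and its coinvariants map isomorphically onto $F_V(W)=F_V(U_H)$. ∎

Let $x\in\mathcal M(kG,kH)$, and let $a=(\alpha,e)$ and $b=(\beta,f)$ be $P$-pairs of $G$ and $H$. Identify $P$ with
$$X=\{(\alpha(u),\beta(u)):u\in P\}.$$
For $V$ with vertex $P$, let $\chi_V$ be the Brauer character of $eF_V(x)f=F_V(exf)$. By Lemma 3, this is a difference of bimodules that are projective on each side. Tensoring with it gives
$$T=T_x(a,b;V):L_b\to L_a,\qquad (T\psi)(s)=\frac1{|C_b|}\sum_{t\in(C_b)_{p'}}\chi_V(s,t)\psi(t).\tag{1}$$
Here $T=0$ exactly when $\chi_V=0$. The adjoint $T^*$ is given by the dual virtual bimodule, so it maps $L_a$ into $L_b$. Consequently $T$ and $T^*$ also respect the dual lattices. Define
$$x[a,b]=\sum_VT_x(a,b;V)\otimes[V]\in\operatorname{Hom}(L_b,L_a)\otimes\mathcal R(P),$$
and put $(T\otimes[V])^*=T^*\otimes[V^*]$.

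Relative traces from proper subgroups factor through properly induced modules. Therefore, for a bimodule $M$,
$$y\in k[G\times H]^X\ \text{ acts on }F_V(M)\text{ as }\operatorname{Br}_X(y).\tag{2}$$
In particular, if $x\in\mathcal M(A,B)$, then $x[a,b]=0$ unless $a$ is an $A$-pair and $b$ is a $B$-pair.

The next formula is an analogue, for arbitrary sources, of the Boltje–Danz formula [BP, Theorem 7.3].

**Proposition 4.** *For $x\in\mathcal M(kG,kH)$ and $y\in\mathcal M(kH,kG')$,*
$$(xy)[a,a']=\sum_bx[a,b]\,y[b,a'],\qquad x^\circ[b,a]=x[a,b]^*,$$
*where $b$ runs over the $P$-pairs of $H$ up to conjugacy. For an $A$-pair $a$, we have $A[a,a]=1\otimes[k]$, and $A[a,a']=0$ if $a'\not\approx a$.*

*Proof.* We may assume $x=[M]$ and $y=[N]$. Let $\beta:P\to H$ be any homomorphism, and let $(s,t)$ be a $p$-regular element centralizing $(\alpha,\beta)(P)$. Put
$$M_{\alpha,\beta}(s,t)=\sum_\lambda\hat\lambda\,[M^\lambda]\in\mathbb C\otimes\mathcal R(P).$$
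Here $M^\lambda$ is the $\lambda$-eigenspace of $(s,t)$, and $\hat\lambda$ is the Brauer lift of $\lambda$. The coefficient of $[V]$ is the Brauer character value of $F_V(M)$ at $(s,t)$.

This expression is multiplicative for $\otimes_k$. It is compatible with duality, which gives the second formula. It vanishes if $\beta$ is not injective, because $(\alpha,\beta)(P)$ then lies in no twisted diagonal subgroup.

Let $P$ act on the outer sides of $M\otimes_kN$ through $(\alpha,\alpha')$, and let $h\in H$ act by $m\otimes n\mapsto mh^{-1}\otimes hn$. For $p$-regular $(s,s')\in C_a\times C_{a'}$, apply Lemma 3 to each eigenspace of $(s,s')$. The coinvariants of a projective $kC$-module have dimension $|C|^{-1}$ times the sum of its Brauer character values. Hence
$$(M\otimes_{kH}N)_{\alpha,\alpha'}(s,s')=\sum_\beta\frac1{|C_H(\beta P)|}\sum_{t\in C_H(\beta P)_{p'}}M_{\alpha,\beta}(s,t)\,N_{\beta,\alpha'}(t,s'),$$
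where $\beta$ runs over injective homomorphisms up to conjugacy. This is the composition rule for the operators (1). Taking block components gives the first formula.

Finally, $kG$ is a permutation module under $(\alpha,\alpha')$. Its fixed basis elements are the $g$ with $\alpha=c_g\alpha'$. Together with (2), this gives the last statement. ∎

The following lemma produces larger Brauer pairs. Let $\zeta\in\mathbb C$ be a root of unity of order $|G\times H|_{p'}$.

**Lemma 5.** *With $x,a,b,X$ as above, put $\chi=\sum_{V\in\mathcal V(P)}(\dim V)\chi_V$. Let $\sigma\in C_a\times C_b$ be $p$-regular. Let $R$ be a $p$-subgroup of $N_{G\times H}(X,e\otimes f^*)$ that contains $X$ and centralizes $\sigma$, and let $q$ divide $|R|$. Assume:*

- *for every constituent $M$ of $x$, all summands of $eMf|_R$ have vertices of order at most $q$;*
- *$\chi(\sigma)\notin(p|R|/q)\,\mathbb Z[\zeta]$.*

*Then there is an $x$-Brauer pair $(X',e'\otimes f'^*)\trianglerighteq(X,e\otimes f^*)$ with $|X'|=q$.*

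*Proof.* Put $d(U)=\sum_{V\in\mathcal V(X)}m_V(U|_X)\dim V$, so that $d(U)\equiv\dim U\pmod p$. Let $x^\lambda$ be the $\lambda$-eigenspace of $\sigma$ on $exf$, regarded as a virtual $kR$-module. Since $\chi(\sigma)=\sum\hat\lambda\,d(x^\lambda)$, some $d(x^\lambda)$ is not divisible by $p|R|/q$.

Each constituent of $x^\lambda$ has the form $\operatorname{Ind}_{X'}^RW$, with vertex $X'$ and source $W$. As $X\trianglelefteq R$, its $d$-value is $|R:X'|\,d(W)$ if $X\le X'$, and zero otherwise. So some constituent has $X\le X'$, $|X'|=q$ and $p\nmid\dim W$. This $X'$ is twisted diagonal.

By the Mackey formula and the bound on vertices, no other constituent has $W$ as a summand of its restriction to $X'$. Thus $m_W(x^\lambda|_{X'})\neq0$. Since $\sigma$ centralizes $X'$, it follows that $F_W(exf)$ has nonzero Brauer character. By (2),
$$F_W(exf)=\operatorname{Br}_{X'}(e\otimes f^*)F_W(x).$$
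Some block component of this gives the required pair. ∎

## 4. Fusion systems: proof of (a)

Fix $\gamma$ as in the theorem. Call $a$ and $b$ *linked* if $(X,e\otimes f^*)$ is a $\gamma$-Brauer pair. Equivalently, $\gamma[a,b]$ has nonzero image over $\mathcal S(P)$. Linking is preserved by conjugating either pair, and by composing both with the same isomorphism onto $P$.

Call an $A$-pair $a$ *admissible* if it is self-centralizing, or if $\gamma$ is stable and $P\ne1$, or if $\gamma$ is global. For admissible $a$, the hypothesis on $\gamma$ and Proposition 4 give
$$\sum_b\gamma[a,b]\,\gamma[a',b]^*=A[a,a'].\tag{3}$$

**Lemma 6.** *Let $a$ be admissible. For $b$ up to conjugacy and $V\in\mathcal V(P)$, put $T_{b,V}=T_\gamma(a,b;V)$ and $\varepsilon_{b,V}=T_{b,V}T_{b,V}^*$. The $\varepsilon_{b,V}$ are mutually orthogonal idempotents with sum $1$. For $V\neq W$,*
$$T_{b,V}^*T_{b,W}=0\quad\text{and}\quad T_{b,V}T_{b,W}^*=0.$$
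*In particular, $a$ is linked to some $b$.*

*Proof.* Read (3), with $a'=a$, over $\mathcal S(P)$. The coefficient of $[k]$ gives $\sum\varepsilon_{b,V}=1$. Lemma 1 gives the orthogonality and $\varepsilon_{b,V}T_{b,V}=T_{b,V}$, hence the first displayed equation.

Multiplying (3) by $\varepsilon_{b,V}$ on the left and $\varepsilon_{b,W}$ on the right leaves $T_{b,V}T_{b,W}^*\otimes[V][W^*]=0$. Since $[V][W^*]\ne0$, the second equation follows. ∎

**Lemma 7.** *Let $a$ be a self-centralizing $A$-pair.*

1. *Up to conjugacy, $a$ is linked to exactly one $b$, and $b$ is self-centralizing.*
2. *Let $\iota:L_b\to L_a$ send $\Phi_b$ to $\Phi_a$, and put $S=S_a\otimes S_b^*$. Then $\gamma[a,b]=\iota\otimes v$, where $v\in\mathcal R(P)$ maps to $\pm[V]$ in $\mathcal S(P)$ for some $V\in\mathcal V(P)$. The class of $e\gamma f|_X$ in $\mathcal R(P)$ is $z(\dim S)v$.*
3. *Every self-centralizing $a'$ linked to $b$ is conjugate to $a$. Moreover $\operatorname{Aut}(a)=\operatorname{Aut}(b)$.*
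4. *There is a $\gamma$-Brauer pair $(X',e'\otimes f'^*)\trianglerighteq(X,e\otimes f^*)$ with $|X'|=z|\operatorname{Aut}(a)|_p$.*

*Proof.* (1) Since $L_a$ has rank one, exactly one $T=T_{b,V}$ in Lemma 6 is nonzero, and $TT^*=1$. The self-adjoint idempotent $T^*T$ satisfies
$$T^*TL_b^\#\subseteq T^*L_a^\#=z^{-1}T^*L_a\subseteq z^{-1}L_b.$$
By Lemma 2, $b$ is self-centralizing.

(2) Now $T=\pm\iota$, which gives the first claim. The second holds because $\iota$ is the operator (1) attached to $z$ times the Brauer character of $S$.

(3) Over $\mathcal S(P)$, the left side of equation (3) is a nonzero map tensored with some $[V][V'^*]$. So it is nonzero, and $a'\approx a$. For $\sigma\in\operatorname{Aut}(P)$, the pairs $a\sigma$ and $b\sigma$ are linked. The two uniqueness statements show that $a\sigma\approx a$ if and only if $b\sigma\approx b$.

(4) Put $C=C_a\times C_b$, $I=N_G(\alpha P,e)$, $J=N_H(\beta P,f)$ and $Y=N_{G\times H}(X,e\otimes f^*)$. By part (3),
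$$Y/C\cong\operatorname{Aut}(a),\quad\text{and }Y\text{ projects onto }I\text{ and }J.\tag{4}$$
Let $R$ be a Sylow $p$-subgroup of $Y$, and let $q=z|\operatorname{Aut}(a)|_p$. Then $|R|/q=|C|_p/z$.

For a constituent $M$ of $\gamma$, the summands of the $k[I\times J]$-module $eMf$ have twisted diagonal vertices. These embed in defect groups of $kIe$, so they have order at most $q$ by (F3). The same bound holds after restriction to $R$.

By part (2), $\chi(1)=\pm z\dim S\dim V$. By (F1), its $p$-part is $|C|_p/z=|R|/q$. Apply Lemma 5 with $\sigma=1$. ∎

Let $a_D=(D\hookrightarrow G,e_D)$, with fusion system $\mathcal F$. Let $b_D=(\phi,f_{D'})$ be linked to $a_D$. It is unique up to conjugacy, and it is maximal by Lemma 7 and (F2). Let $\mathcal F'$ be the fusion system on $D$ defined by $b_D$. We must show that $\mathcal F=\mathcal F'$.

**Lemma 8.** *For every $\mathcal F$-centric $Q\le D$, the pairs $a_D|_Q$ and $b_D|_Q$ are linked.*

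*Proof.* Use downward induction on $|Q|$. Let $Q<D$ and $N=N_D(Q)>Q$.

Suppose first that $Q$ is fully normalized. Choose $b$ linked to $a_D|_Q$, and take the pair provided by Lemma 7(4). By (4) and (F3), we can conjugate it within $Y$ so that its first component is $(N,e_N)$. Thus $a_D|_N$ is linked to some $b'$ with $b'|_Q=b$. Induction and uniqueness give $b'\approx b_D|_N$. Hence $b\approx b_D|_Q$.

For general $Q$, saturation gives $\psi\in\operatorname{Hom}_{\mathcal F}(N,D)$ with $\psi(Q)$ fully normalized. By induction, both $(a_D|_N,b_D|_N)$ and $(a_D\psi,b_D\psi)$ are linked. Since $a_D\psi\approx a_D|_N$, uniqueness gives $b_D\psi\approx b_D|_N$. Restrict to $Q$ and apply the first case to $\psi(Q)$. ∎

Lemmas 7(3) and 8 give $\operatorname{Aut}_{\mathcal F}(Q)=\operatorname{Aut}_{\mathcal F'}(Q)$ for every $\mathcal F$-centric $Q$. By Alperin's fusion theorem, a saturated fusion system is generated by the automorphisms of its centric subgroups. So $\mathcal F\subseteq\mathcal F'$. Every $\mathcal F'$-centric subgroup is therefore $\mathcal F$-centric, and the same theorem gives $\mathcal F'\subseteq\mathcal F$. This proves (a).

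## 5. Külshammer–Puig classes: proof of (b)

The module $V$ in Lemma 7 has an obstruction class of its own, which could distort the comparison of the two Külshammer–Puig classes. We avoid it by using a second family of functors. These are iterated versions of the generic Jordan type constructions of [FPS] and [BPe]. We prove the properties we need.

**Proposition 9.** *Let $\Gamma\le\operatorname{Aut}(P)$ be a $p'$-group. There are a rational function field $K$ over $k$, on whose variables $\Gamma$ acts linearly, and $k$-linear functors $\Psi_\nu$ from $kP$-modules to $K$-vector spaces, indexed by $\nu\in\{1,\dots,p-1\}^r$ for some $r$, with the following properties. Write $n_\nu=\dim_K\Psi_\nu$ and $\mathbf 1=(1,\dots,1)$.*

- **(J1)** *Each $n_\nu$ vanishes on properly induced modules, and $n_{\mathbf 1}(k)=1$.*
- **(J2)** *$n_{\mathbf 1}(M\otimes N^*)=\sum_\nu n_\nu(M)n_\nu(N)$.*
- **(J3)** *$\dim M\equiv\sum_\nu\nu_1\cdots\nu_r\,n_\nu(M)\pmod p$.*
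- **(J4)** *Suppose a group $Y_0$ acts linearly on $M$, and there is a homomorphism $Y_0\to\Gamma$, $y\mapsto\bar y$, with $y(um)=\bar y(u)\,y(m)$ for $u\in P$. Then $Y_0$ acts semilinearly on $\Psi_\nu(M)$, and the kernel of $Y_0\to\Gamma$ acts by functoriality.*

*Proof.* We first construct one step. Let $k'\supseteq k$ be a field, and let $1\ne E\le Z(P)$ be elementary abelian. Choose $y_1,\dots,y_n\in\operatorname{rad}kE$ lifting a basis of $\operatorname{rad}kE/\operatorname{rad}^2kE$. Put
$$K'=k'(\xi_1,\dots,\xi_n),\qquad\tau=\sum_j\xi_jy_j.$$
Then $\tau$ is central in $K'P$ and $\tau^p=0$. For a $k'P$-module $M$, let $\tau$ act on $M'=K'\otimes_{k'}M$, and define
$$\Psi_i(M)=\frac{\ker\tau\cap\operatorname{im}\tau^{i-1}}{\ker\tau\cap\operatorname{im}\tau^i}\qquad(1\le i<p).$$
Its dimension is the number of Jordan blocks of size $i$. Hence
$$\dim M\equiv\sum_ii\dim\Psi_i(M)\pmod p.\tag{5}$$

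*Step 1: $E$ acts trivially on $\Psi_i(M)$.* Suppose $m=\tau^{i-1}w$ and $\tau^iw=0$. Applying $\partial/\partial\xi_j$ to the second equation gives $i\,y_jm=-\tau^i\,\partial w/\partial\xi_j$. Thus $y_jm\in\ker\tau\cap\operatorname{im}\tau^i$. So $\Psi_i(M)$ is a $K'[P/E]$-module.

*Step 2: induced modules.* If $E\le Q\le P$, then $\Psi_i$ commutes with induction from $Q$, because $\tau$ is central.

If $E\not\le Q$, a module induced from $Q$ restricts to $E$ as a module induced from a maximal subgroup $E_1<E$. The $\xi_j$ are linearly independent over $k$, so $\tau$ and $\operatorname{rad}kE_1$ together span $\operatorname{rad}K'E$ modulo its square. Hence $K'E=K'E_1\otimes K'[\tau]/(\tau^p)$. The induced module is therefore free over $K'[\tau]/(\tau^p)$, and $\Psi_i$ kills it.

*Step 3: there is an isomorphism of $K'P$-modules*
$$\Psi_1(\operatorname{Hom}_{k'}(N,M))\cong\bigoplus_{i<p}\operatorname{Hom}_{K'}(\Psi_iN,\Psi_iM).\tag{6}$$
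The commutative algebra $\Lambda=kE\otimes_kkE$ acts on $\mathcal H=\operatorname{Hom}_{K'}(N',M')$ by left and right composition. Put $w_j=y_j\otimes1-1\otimes y_j$ and $\tau'=\sum\xi_jw_j$. Then $\ker\tau'$ consists of the $\tau$-linear maps. We claim that taking induced maps gives an isomorphism
$$\mathcal H_0:=\ker\tau'/(\ker\tau'\cap\operatorname{im}\tau')\ \cong\ \bigoplus_{i<p}\operatorname{Hom}_{K'}(\Psi_iN,\Psi_iM).$$
It suffices to check this when $N'$ and $M'$ are single Jordan blocks. A $\tau$-linear map $h$ lies outside $\operatorname{im}\tau'$ exactly when $\operatorname{tr}(gh)\ne0$ for some $\tau$-linear $g:M'\to N'$. This happens exactly when $h$ is an isomorphism between blocks of size less than $p$. That proves the claim. By Step 1, $\operatorname{rad}\Lambda$ kills $\mathcal H_0$.

The conjugation action of $E$ on $\mathcal H$ is given by $\mu:kE\to\Lambda$, $g\mapsto g\otimes g^{-1}$. So the left side of (6) is computed using $\tau''=\sum\xi_i\mu(y_i)$. The $w_j$ generate the kernel of the multiplication map $\Lambda\to kE$, and
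$$\mu(g-1)=(1\otimes g^{-1})(g\otimes1-1\otimes g).$$
It follows that $\mu(y_i)=\sum_jc_{ij}w_j$ with $c_{ij}\equiv\delta_{ij}\pmod{\operatorname{rad}\Lambda}$.

The substitution $\xi_j\mapsto\sum_i\xi_ic_{ij}$ is the identity modulo a nilpotent ideal. It therefore defines a $(k'\otimes\Lambda)$-algebra automorphism $\theta$ of $K'\otimes\Lambda$, and $\theta(\tau')=\tau''$. On
$$\mathcal H=(K'\otimes\Lambda)\otimes_{k'\otimes\Lambda}\operatorname{Hom}_{k'}(N,M),$$
the map $\theta\otimes1$ is a $P$-equivariant, $\theta$-semilinear bijection that intertwines $\tau'$ and $\tau''$. It carries $\mathcal H_0$ onto the left side of (6). The induced map is $K'$-linear, since $\operatorname{rad}\Lambda$ kills $\mathcal H_0$. This proves (6).

*Step 4: iteration.* Take the characteristic series $1=P_0<\dots<P_r=P$ with $P_j/P_{j-1}=\Omega_1Z(P/P_{j-1})$. Apply the construction successively, with new variables each time, and put $\Psi_\nu=\Psi_{\nu_r}\circ\dots\circ\Psi_{\nu_1}$.

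At each stage, choose the $y_i$ to span a $\Gamma$-stable complement of $\operatorname{rad}^2$ in $\operatorname{rad}$, using Maschke's theorem. Let $\Gamma$ act contragrediently on the $\xi_i$. Each $\tau$ is then $\Gamma$-invariant, which gives (J4). Properties (J1), (J2) and (J3) follow by iterating Step 2, (6) and (5). ∎

For this field $K$, the map
$$H^2(\Gamma,k^\times)\to H^2(\Gamma,K^\times)\quad\text{is injective.}\tag{7}$$
Indeed, unique factorization makes $K^\times/k^\times$ a permutation $\mathbb Z\Gamma$-module, so its first cohomology vanishes.

*Proof of (b).* Take $P=Q$, $a=a_D|_Q$ and $b=b_D|_Q$, and use the notation of Lemma 7 and its proof. The Külshammer–Puig classes $\kappa_a$ and $\kappa_b$ are Schur's obstructions to extending $S_a$ from $QC_a$ to $I$, and $S_b$ from $\phi(Q)C_b$ to $J$.

By (4), both are classes on $Y/XC\cong\operatorname{Out}(a)$, and this is the identification induced by $\phi$. There is a projective representation $\rho$ of $Y$ on $S=S_a\otimes S_b^*$ which extends the action of $XC$ and whose factor set is inflated from a cocycle representing $\delta=\kappa_a\kappa_b^{-1}$.

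The group $H^2(\operatorname{Out}(a),k^\times)$ has no $p$-torsion. It therefore suffices to show that $\delta|_\Gamma=1$ when $\Gamma$ is a Sylow $\ell$-subgroup of $Y/C\le\operatorname{Aut}(P)$, with $\ell\ne p$. Apply Proposition 9 to $\Gamma$.

Apply $n_{\mathbf 1}$ to (3), with $a'=a$. By (J1) and (J2),
$$\sum_{b'}\sum_\nu n_\nu(\gamma[a,b'])\,n_\nu(\gamma[a,b'])^*=1.$$
Each term is a nonnegative integer, as $L_a$ has rank one. Hence $\sum_\nu n_\nu(v)^2\le1$. Since $\dim v\not\equiv0\pmod p$, (J3) gives a $\nu$ with $n_\nu(v)=\pm1$.

The only simple $KC(e\otimes f^*)$-module is $K\otimes S$. By Lemma 7(2), the virtual $KC$-module $\Psi_\nu(e\gamma f)$ therefore has composition length $\pm z$.

Let $Y_0$ be the preimage of $\Gamma$ in $Y$, and let $M$ be a constituent of $\gamma$. By (J4), $Y_0$ acts semilinearly on $\Psi_\nu(eMf)$, preserving its socle series over $KC$. Let $U\cong(K\otimes S)^d$ be a layer of this series. On the $d$-dimensional $K$-space $\operatorname{Hom}_{kC}(S,U)$, the maps
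$$h\mapsto y\circ h\circ\rho(y)^{-1}$$
define a semilinear projective action of $\Gamma$ with class $\delta^{-1}$. Taking determinants shows that $\delta^d$ is trivial in $H^2(\Gamma,K^\times)$. By (7), $\delta^d|_\Gamma=1$.

Summing the exponents $d$ over all layers and all constituents, with their coefficients, gives $\delta^z|_\Gamma=1$. As $z$ is a power of $p$ and $\Gamma$ is an $\ell$-group, $\delta|_\Gamma=1$. ∎

## 6. The remaining Brauer pairs: proof of (c)

**Lemma 10.** *Let $x\in\mathcal M(kG,kH)$, and suppose that $a,b$ give a maximal $x$-Brauer pair. Put*
$$T=\sum_{V\in\mathcal V(P)}(\dim V)\,T_x(a,b;V).$$
*Suppose $L_a$ has a self-adjoint idempotent endomorphism $\varepsilon\ne0$ with $\varepsilon TT^*=n\varepsilon$, where $n$ is an integer prime to $p$. Then $a$ is self-centralizing.*

*Proof.* Let $\overline L_a=L_a^\#/z^{-1}L_a$, a finite $p$-group. We show that $TT^*$ is nilpotent on $\overline L_a$. Then $\varepsilon$ vanishes on $\overline L_a$, and Lemma 2 applies.

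Let $O$ be a localization of $\mathbb Z[\zeta]$ at a prime above $p$. For $p$-regular $s\in C_a$, put $c_s=|C_{C_a}(s)|_p/z$. Define $c_t$ likewise for $t\in C_b$.

Over $O$, the Brauer characters of $C_a$ span all $O$-valued class functions on the $p$-regular elements. By duality, the projective characters span those whose value at each $s$ lies in $zc_sO$. Summing over all blocks of $C_a$, we get
$$\bigoplus_{e'}O\otimes\overline L_{(\alpha,e')}\cong\bigoplus_sO/c_sO,$$
where $s$ runs over the $p$-regular classes. The same holds for $C_b$. Extend $T$ by zero on the other blocks. By (1), its matrix entries are
$$T_{st}=\chi(s,t)/|C_{C_b}(t)|,$$
with $\chi$ as in Lemma 5.

Suppose $c_s=c_t=c>1$. Choose Sylow $p$-subgroups $R_1$ of $C_{C_a}(s)$ and $R_2$ of $C_{C_b}(t)$, and put $R=X(R_1\times R_2)$. Then $|R|=|P|zc^2$. Twisted diagonal subgroups of $R$ embed in $\alpha(P)R_1$, which has order $q=|P|c>|P|$. By maximality and Lemma 5, $\chi(s,t)$ is divisible by $p|R|/q=pzc$. Thus $T_{st}\in pO$.

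Consequently no component $O/c_tO\to O/c_sO$ of $T$ is an isomorphism between nonzero modules. So $T$ lies in the radical of the category of finite length $O$-modules. Hence $TT^*$ lies in the Jacobson radical of $\operatorname{End}_O(\bigoplus_sO/c_sO)$, and is nilpotent. ∎

Now let $\gamma$ be global or stable. In the stable case, assume $P\ne1$ throughout. All $A$-pairs under consideration are then admissible.

**The set of $\gamma$-Brauer pairs.** Suppose that $a,b$ give a maximal $\gamma$-Brauer pair. By Lemma 6, the operator in Lemma 10 satisfies
$$TT^*=\sum_V(\dim V)^2\varepsilon_{b,V}.$$
Some $\varepsilon_{b,V}$ is nonzero, so $a$ is self-centralizing. By Lemmas 7(1) and 8, $(a,b)$ is conjugate to $(a_D\psi,b_D\psi)$ for some injective $\psi:P\to D$. Every $\gamma$-Brauer pair lies in a maximal one, so all linked pairs are conjugate to pairs of this form.

Since $\mathcal F=\mathcal F'$, we have $a_D\psi\approx a_D\psi'$ if and only if $b_D\psi\approx b_D\psi'$. By Lemma 6, each $a_D\psi$ is linked to some pair, which must therefore be conjugate to $b_D\psi$. This proves the first assertion of (c). It also shows that, for each $P$, linking is a bijection between the conjugacy classes of $A$-pairs and of $B$-pairs.

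**Cartan matrices.** For linked $a,b$, put $U=\sum_{V\in\mathcal V(P)}T_{b,V}$. By Lemma 6,
$$UU^*=1,\qquad U^*U=\sum_VT_{b,V}^*T_{b,V}.$$
Thus $\pi_b=1-U^*U$ is a self-adjoint idempotent endomorphism of $L_b$. It remains to prove that $\pi_b=0$.

Multiplying (3) by $\varepsilon_{b,V}$ on both sides shows that $[V][V^*]=1$ in $\mathcal S(P)$ whenever $T_{b,V}\neq0$. Put $\eta=[B]-\gamma^\circ\gamma$. Proposition 4, Lemma 6 and the bijection above give, over $\mathcal S(P)$,
$$\eta[b,b]=\pi_b\otimes[k],\qquad\eta[b,b']=0\quad(b'\not\approx b).$$

Suppose some $\pi_b\ne0$, and choose such a $b$ with $|P|$ maximal. Then $b,b$ give a maximal $\eta$-Brauer pair. Lemma 10, with $T=\varepsilon=\pi_b$, shows that $b$ is self-centralizing. So $L_b$ has rank one, and the nonzero idempotent $U^*U$ equals $1$. This is a contradiction.

Hence $U:L_b\to L_a$ is an isometry of lattices, and the theorem is proved. ∎

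## 7. Scope and sharpness

### Examples with non-endopermutation sources

Let $W\ne0$ be any $kP$-module. Put $N=\operatorname{End}_k(W)$, and let $N_0$ be the kernel of the trace. The sequence $0\to N_0\to N\to k\to0$ splits after tensoring with $W$, and hence after tensoring with $N^*$. Tensoring the complex $N_0\to N$ with its dual gives
$$N_0\otimes N^*\to(N\otimes N^*)\oplus(N_0\otimes N_0^*)\to N\otimes N_0^*.$$
The first map is split injective, the second is split surjective, and the homology is $k$. So $x=[N]-[N_0]$ satisfies $xx^*=1$ in the Green ring. Therefore $\gamma_W=\operatorname{Ind}_{\Delta P}^{P\times P}x$ is a global element of $\mathcal M(kP,kP)$.

Take $P=C_p\times C_p$ and $W=k[t]/(t^p)$, with the generators acting as $1+t$ and $1+\lambda t$, where $\lambda\notin\mathbb F_p$. Then $N$ has dimension $p^2$, is not projective, and is free over every proper subgroup. Its summands thus have vertex $P$ and dimension divisible by $p$, so they are not endopermutation modules. They cannot all cancel against summands of the smaller module $N_0$. Their rank variety is the line $\xi_1+\lambda\xi_2=0$.

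This gives infinitely many global elements that fall under neither of the two previously known cases. Each has at least two constituents with maximal vertex, since $N_0$ has a summand of dimension prime to $p$. So the uniqueness and finiteness statements of [BP, Theorems 1.2(b), 1.4(a)] do not extend to arbitrary sources. By [H3], neither does the existence of an isotypy in the sense of [BP].

### The vertex condition is necessary

There are non-isomorphic $2$-groups with isomorphic group algebras in characteristic $2$ [GMR]. So one cannot replace "twisted diagonal vertices" by "projective on both sides".

### Integer coefficients are necessary

**Proposition 11.** *For $p\ne3,7$ there are blocks $A,B$ with non-isomorphic fusion systems and an element $\gamma\in\mathbb C\otimes\mathcal M(A,B)$, involving only $p$-permutation bimodules, with $\gamma\gamma^\circ=[A]$ and $\gamma^\circ\gamma=[B]$. Here $\circ$ is extended conjugate-linearly.*

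The proof uses a Gassmann-type pair of subgroups, as in Martino and Priddy's examples of stably equivalent classifying spaces, together with Lusztig's convolution of equivariant bundles.

*Proof.* Let $W_1$ and $W_2$ be the groups $\mathbb F_7^2\rtimes C_3$ in which a generator acts as $\operatorname{diag}(2,2)$ and $\operatorname{diag}(2,4)$, respectively. They are non-isomorphic Frobenius groups with the same number of abelian subgroups of each isomorphism type.

Embed both regularly in $\Gamma=\operatorname{Sym}(147)$, and put $\Omega_i=\Gamma/W_i$, with base point $x_i$. Isomorphic semiregular subgroups of $\Gamma$ are conjugate. Hence every abelian subgroup has equally many fixed points on $\Omega_1$ and $\Omega_2$. So for each $g\in\Gamma$, the $C_\Gamma(g)$-modules $\mathbb C[\Omega_1^g]$ and $\mathbb C[\Omega_2^g]$ are unitarily isomorphic.

Consider $\Gamma$-equivariant $k$-vector bundles $\mathcal E$ on $\Omega_i\times\Omega_j$, with convolution
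$$(\mathcal E*\mathcal E')_{x,x'}=\bigoplus_y\mathcal E_{x,y}\otimes\mathcal E'_{y,x'}.$$
All stabilizers are $p'$-groups. The Brauer characters of the fibres therefore identify the complexified Grothendieck group of these bundles with
$$\prod_{g\in\Gamma/\mathrm{conj}}\operatorname{Hom}_{C_\Gamma(g)}(\mathbb C[\Omega_j^g],\mathbb C[\Omega_i^g]).$$
Convolution becomes composition, and the transposed dual becomes the adjoint. Thus there is a unitary complex combination of bundles on $\Omega_1\times\Omega_2$.

Put $D=\mathbb F_p^{147}$ and $G_i=D\rtimes W_i$. Let $D$ act trivially on the sets and the bundles. Define
$$M(\mathcal E)=\bigoplus_{h\in D\rtimes\Gamma}\mathcal E_{x_i,hx_j},$$
where $(g,g')\in G_i\times G_j$ sends the $h$-summand to the $ghg'^{-1}$-summand by the action of $g$. This is a $p$-permutation bimodule with twisted diagonal vertices. Reindexing the summands shows that $M$ takes convolution to tensor product, the transposed dual to the dual, and the unit bundle to $kG_i$. The unitary combination therefore yields $\gamma$.

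Finally, each $kG_i$ is a block, because $C_{G_i}(D)=D$. The automorphism group of $D$ in its fusion system is $W_i$, so the two fusion systems are not isomorphic. ∎

In particular, blocks that are functorially equivalent over $\mathbb C$ need not have isomorphic fusion systems. This answers a question stated as open in [BBY, §1].
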